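\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the reality of the eigenvalues of a class of singular\\
non-self-adjoint periodic problems: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boulton, Levitin and Marletta
\cite{BLM} that the periodic problem for $i\eps(fu')'+iu'=\lambda u$, with $f$
odd and positive on $(0,\pi)$, has only real eigenvalues. Differentiating four
quadratic expressions shows that $|u(x)|^2-|u(-x)|^2$ is strictly monotone when
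$\lambda$ is not real, so that $u$ cannot be periodic. The proof uses only
calculus, and it needs fewer hypotheses on $f$ than the original one.
\end{abstract}

\section{The class of problems}\label{sec:class}

This note concerns the equation
\begin{equation}\label{eq:main}
 Lu:=i\eps(fu')'+iu'=\lambda u,\qquad -\pi<x<\pi,
\end{equation}
with the boundary condition
\begin{equation}\label{eq:bc}
 u(-\pi)=u(\pi).
\end{equation}
Throughout, $f$ is a continuous real function on $(-\pi,\pi)$, and
\begin{equation}\label{eq:hyp}
 f(-x)=-f(x),\qquad f>0\ \text{ on }(0,\pi),\qquad f'(0)=2/\pi,\qquad
 0<\eps<\pi .
\end{equation}

The case $f(x)=(2/\pi)\sin x$ comes from the model of Benilov, O'Brien and
Sazonov \cite{BOS} for a liquid film in a rotating cylinder. Its spectrum was
studied by Davies \cite{Davies} and by Chugunova and Pelinovsky \cite{ChuPel}.
Weir \cite{Weir,Weir2} showed that it is real, starting from a three-term
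recurrence for Fourier coefficients which is special to the sine.

Boulton, Levitin and Marletta \cite[Theorem 3.7]{BLM} proved that the
eigenvalues are real for general $f$. Besides \eqref{eq:hyp}, they assume that
$f(x+\pi)=-f(x)$, that $f$ is differentiable outside a finite set, and that
$f''(0)$ and $f''(\pi)$ exist. Their proof, written for $\eps<\pi/2$, regards
the value at $\pi$ of the regular solution as an entire function of $\lambda$.
They locate its zeros through an auxiliary self-adjoint problem and count them
by WKB estimates. For $f$ linear near $0$ and $\pi$ they bound its order by
means of Bessel functions, which gives a product formula. General $f$ is then
reached by approximation, controlled by Levinson's theorem. The later papers
\cite{BLM2,BMR}, which treat the resolvent and the eigenfunctions, quote the
reality of the eigenvalues from \cite{BLM}, and we know of no other proof for
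general $f$.

Our aim is to prove the theorem under \eqref{eq:hyp} alone, with none of these
steps. We fix one value of $\lambda$ and one solution $u$, and show that
$|u(x)|^2-|u(-x)|^2$ increases strictly on $(0,\pi)$ if $\Im\lambda>0$. Because
this is a monotonicity statement, the singular points $\pm\pi$ need no analysis.

The reflection $x\mapsto-x$, the integrating factor, and the idea of comparing
the moduli of $u(\pi)$ and $u(-\pi)$ are taken from \cite{BLM}. The treatment of
the origin in Lemma~\ref{lem:origin} is close to that in \cite[Section 2]{BMR}.
Passing positivity around a cycle of first order equations is a classical
device, used for fourth order equations by Leighton and Nehari \cite{LN}. What
we add is the observation that the present problem contains such a cycle,
namely \eqref{eq:cycle}. No result from these papers is used in the proof.

Section~\ref{sec:example} shows the monotonicity in an explicit model.
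Section~\ref{sec:general} contains the whole proof and does not depend on that
model. The Appendix relates the result to the closed operator defined by $L$.

It remains to fix the terminology. By a \emph{square integrable solution} of
\eqref{eq:main} we mean a function $u\in L^2(-\pi,\pi)$ which solves the
equation on $(-\pi,0)$ and on $(0,\pi)$ and satisfies $u(0-)=u(0+)$. On each of
the two intervals, $u$ and $fu'$ are understood to be locally absolutely
continuous, and hence they are $C^1$. Lemma~\ref{lem:origin} shows that the
limits $u(0\pm)$ exist automatically and equal those of $\eps fu'+u$. So the
condition $u(0-)=u(0+)$ just says that \eqref{eq:main} holds across the origin,
with no delta function there. As in \cite{BLM}, $\lambda$ is an
\emph{eigenvalue} if some non-zero square integrable solution satisfies
\eqref{eq:bc}, the values at $\pm\pi$ being limits.

Put $\mu=-i\lambda$, so that $\Re\mu=\Im\lambda$, and put $v(x)=u(-x)$. Since $f$
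is odd, \eqref{eq:main} becomes the pair of equations
\begin{equation}\label{eq:pair}
 (\eps fu'+u)'=\mu u,\qquad (\eps fv'+v)'=-\mu v\qquad\text{on }(0,\pi).
\end{equation}
Thus we have to compare two solutions with the same initial value and opposite
spectral parameters.

\section{A constant coefficient example}\label{sec:example}

The simplest analogue of \eqref{eq:pair} is $u''=\mu u$, $v''=-\mu v$, with
$u(0)=v(0)=1$ and $u'(0)=v'(0)=0$. Write $\mu=(s+it)^2$ with $s,t$ real. Then
$u=\cosh((s+it)x)$ and $v=\cos((s+it)x)$, so
\[
 |u|^2-|v|^2=\frac{\cosh 2sx+\cos 2tx}{2}-\frac{\cos 2sx+\cosh 2tx}{2}
 =\sum_{k=0}^\infty\bigl(s^{4k+2}-t^{4k+2}\bigr)\frac{(2x)^{4k+2}}{(4k+2)!}.
\]
Every coefficient has the sign of $s^2-t^2=\Re\mu$. Hence $|u|^2-|v|^2$ is
strictly monotone for $x>0$ unless $\Re\mu=0$. We now prove the same for
\eqref{eq:pair}, without solving the equations.

\section{The proof in the general case}\label{sec:general}

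On $(0,\pi)$ define the positive functions
\[
 w(x)=\exp\int_{\pi/2}^x\frac{dt}{\eps f(t)},\qquad p=\eps fw .
\]
The function $w$ is increasing. Since $\eps f'(0)<2$, we have $w'/w\ge 1/(2x)$
near $0$, so $w(x)/\sqrt x$ is non-decreasing there and $w(x)=O(\sqrt x\,)$.
Therefore $w(0+)=0$ and $1/w\notin L^2(0,\pi)$.

\begin{lemma}\label{lem:origin}
Let $\mu\in\mathbb C$, and let $u\in L^2(0,\pi)$ solve $(\eps fu'+u)'=\mu u$ on
$(0,\pi)$. Then $u$ and $\eps fu'+u$ have the same finite limit at $0$, and
\begin{equation}\label{eq:flux}
 p(x)u'(x)=\mu\int_0^x wu\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $g=\eps fu'+u$ has the integrable derivative $\mu u$, so it extends
continuously to $[0,\pi]$. Since $(wu)'=w'g$, there is a constant $c$ such that
\begin{equation}\label{eq:average}
 u(x)=\frac{c}{w(x)}+\frac1{w(x)}\int_0^x g\,w'\,dt .
\end{equation}
The last term is a weighted average of $g$ over $(0,x)$, so it is bounded and
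tends to $g(0)$ as $x\to0$. As $u\in L^2$ and $1/w\notin L^2$, we get $c=0$ and
$u(0+)=g(0)$. Finally, $pu'=wg-wu$ tends to $0$ at the origin and has derivative
$wg'=\mu wu$.
\end{proof}

\begin{theorem}\label{thm:monotone}
Let $\Im\lambda>0$, and let $u$ be a non-zero square integrable solution of
\eqref{eq:main}. Then $|u(x)|^2-|u(-x)|^2$ is positive and strictly increasing
on $(0,\pi)$.
\end{theorem}

\begin{proof}
Take $\mu$ and $v$ as in \eqref{eq:pair}, and put $a=\Re\mu>0$, $U=pu'$ and
$V=pv'$. By Lemma~\ref{lem:origin}, applied to $u$ and to $v$,
\begin{equation}\label{eq:system}
 u'=U/p,\qquad U'=\mu wu,\qquad v'=V/p,\qquad V'=-\mu wv,
\end{equation}
and $U(0+)=V(0+)=0$. Since also $u(0+)=v(0+)$, the four real functions
\begin{align*}
 A&=|u|^2-|v|^2, & B&=\Re\bigl(u\overline U-v\overline V\bigr),\\
 C&=|U|^2-|V|^2, & D&=\Re\bigl(\mu u\overline U+\mu v\overline V\bigr)
\end{align*}
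all tend to $0$ at the origin. The product rule and \eqref{eq:system} give
\begin{equation}\label{eq:cycle}
\begin{aligned}
 A'&=2B/p, &\qquad B'&=C/p+aw\bigl(|u|^2+|v|^2\bigr),\\
 C'&=2wD,  &\qquad D'&=|\mu|^2wA+a\bigl(|U|^2+|V|^2\bigr)/p .
\end{aligned}
\end{equation}

We first check that $B>0$ near $0$. Let $N(x)=\int_0^x w(|u|^2+|v|^2)\,dt$. This
function is non-decreasing, and it is positive because a non-zero solution of
\eqref{eq:system} cannot vanish on an interval. By \eqref{eq:flux} and the
Cauchy--Schwarz inequality, $|V|^2\le|\mu|^2xwN$. Since $xw/p=x/(\eps f)$ is
bounded near $0$, there is a constant $K$ such that, for small $x>0$,
\[
 B'\ge aN'-|V|^2/p\ge aN'-KN,\qquad\text{and so}\qquad B(x)\ge(a-Kx)N(x)>0 .
\]

Now suppose that $B$ has a first zero $b\in(0,\pi)$. Integrating the equations
\eqref{eq:cycle} from $0$, one at a time, we find that on $(0,b)$
\[
 B>0\ \Longrightarrow\ A>0\ \Longrightarrow\ D>0\ \Longrightarrow\ C>0
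 \ \Longrightarrow\ B'>0 .
\]
Thus $B(b)>0$, a contradiction. Hence $A'=2B/p>0$ on all of $(0,\pi)$. As
$A(0+)=0$, this proves the theorem.
\end{proof}

\begin{theorem}\label{thm:real}
Under the hypotheses \eqref{eq:hyp}, every eigenvalue of the problem
\eqref{eq:main}, \eqref{eq:bc} is real.
\end{theorem}

\begin{proof}
Let $u$ be an eigenfunction with eigenvalue $\lambda$. By \eqref{eq:bc},
$|u(x)|^2-|u(-x)|^2\to0$ as $x\to\pi$, so Theorem~\ref{thm:monotone} gives
$\Im\lambda\le0$. But $u(-x)$ is an eigenfunction with eigenvalue $-\lambda$, so
also $\Im\lambda\ge0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:real} contains \cite[Theorem 3.7]{BLM}, for the full range
$0<\eps<\pi$. The same proof applies to the boundary condition
$u(\pi)=e^{i\theta}u(-\pi)$ for any real $\theta$. Theorem~\ref{thm:monotone}
also gives the strict inequality between $|u(\pi)|$ and $|u(-\pi)|$ for non-real
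$\lambda$, which is obtained in \cite[Theorem 3.3]{BLM} under a hypothesis on
the order of growth in $\lambda$.
\end{remark}

\appendix
\section{Appendix: The closed operator}

In \cite{BLM} the eigenvalues are also described as those of the closure of $L$
on periodic $C^2$ functions. For completeness we check that
Theorem~\ref{thm:real} covers this description. The argument is essentially that
of \cite[Section 2]{BMR}, and it is not needed for the proof above.

Let $\mathcal D$ consist of those $u\in L^2(-\pi,\pi)$ which are locally
absolutely continuous away from $0$, satisfy \eqref{eq:bc}, and have
$g=\eps fu'+u\in H^1(-\pi,\pi)$. For such $u$ we have $Lu=ig'$. The derivation of
\eqref{eq:average} with $c=0$ used only that $u\in L^2$ and that $g$ is
continuous. Hence
\begin{equation}\label{eq:rep}
 u(\pm x)=\frac1{w(x)}\int_0^x g(\pm t)\,w'(t)\,dt,\qquad 0<x<\pi .
\end{equation}
In particular $u(0\pm)=g(0)$, so every eigenfunction of $(L,\mathcal D)$ is an
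eigenfunction in the sense of Section~\ref{sec:class}. Moreover,
\[
 \|u-g(0)\|_\infty\le\|g-g(0)\|_\infty\le\|Lu\|_{L^1}.
\]
Suppose that $u_n\in\mathcal D$, and that $u_n\to u$ and $Lu_n\to F$ in $L^2$. By
the last estimate $u_n-g_n(0)$ converges uniformly, so the constants $g_n(0)$
converge. Thus $u_n\to u$ uniformly, and $g_n$ converges in $H^1$ to some $g$ with
$ig'=F$. Both \eqref{eq:bc} and \eqref{eq:rep} pass to the limit, and
differentiating \eqref{eq:rep} gives $\eps fu'+u=g$. So $u\in\mathcal D$ and
$Lu=F$, which means that $(L,\mathcal D)$ is closed.

The domain $\mathcal D$ contains every periodic $C^2$ function $u$ with
$Lu\in L^2$. The closure of $L$ on these functions is therefore a restriction of
$(L,\mathcal D)$, and its eigenvalues are real.

\end{document}
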